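# Closed Reeb orbits through large perturbations of Zoll contact forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let α be a Zoll contact form and let f vanish outside a domain D. Stalljohann proved that $e^f\alpha$ has a closed Reeb orbit meeting D if $\|f\|_{C^0}$ is below a threshold depending on a $C^1$ bound for f. We remove the $C^1$ bound and the lower bound on f. It suffices that $e^f\le N+1$, where N is the order of the fibre in the fundamental group, and this constant is optimal for the quantitative statement we prove. On several classes of Zoll manifolds we remove the upper bound too. We also extend the application to magnetic geodesics to all energies above the Mañé critical value.

## 1. Introduction

Let $(\Sigma^{2n+1},\alpha)$, $n\ge1$, be a closed connected Zoll contact manifold, normalised to have minimal period 1. Its Reeb orbits are the fibres of a circle bundle $\pi:\Sigma\to(Q,\omega)$ with $d\alpha=\pi^*\omega$. Let $N\in\{1,2,\dots,\infty\}$ be the order of the fibre in $\pi_1(\Sigma)$. By the homotopy sequence, $\omega(\pi_2Q)=N\mathbb Z$ if N is finite, and $\omega(\pi_2Q)=0$ otherwise. For $f\in C^\infty(\Sigma)$ put
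$$h=e^f,\qquad \lambda=h\alpha,\qquad h_-=\min h,\qquad h_+=\max h .$$
Let $\phi^t$ be the Reeb flow of λ. Closed orbits may be multiply covered, and $T(\gamma)$ denotes the period.

Throughout, $D\subset\Sigma$ is non-empty. We say that f *vanishes to order j off D* if f and its derivatives of order at most j vanish at every point of $\Sigma\setminus D$. Following [S], D has *tame boundary* if $\Sigma\setminus D\subset\overline{\operatorname{int}(\Sigma\setminus D)}$. For such D, a function that vanishes off D does so to every order. If f vanishes to order 1 off D, then $R_\lambda=R_\alpha$ off D, so every closed orbit avoiding D is an iterated fibre.

### Previous results

The main theorem of Stalljohann [S] is the following. *For every $C^1$-bounded set $\mathscr B\subset C^\infty(\Sigma)$ there is $\delta>0$ such that, if D has tame boundary, $f\in\mathscr B$ vanishes off D and $\|f\|_\infty\le\delta$, then some closed orbit of λ meets D.* Its period can be taken close to 1.

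Related results are:

- Kerman [K] and Albers–Gutt–Hein [AGH] give lower bounds for the number of closed orbits when $h_+<2h_-$. Kerman allows a larger ratio in some cases with an exact filling. These statements do not locate the orbits, and the undisturbed fibres may already satisfy them.
- The strong closing property of periodic flows, due to Chaidez–Tanny [CT], gives for $f\ge0$ an orbit of $e^{sf}\alpha$ through the support of f for *some* $s\in[0,1]$.
- There are spectral characterisations of periodic Reeb flows in dimension three [CM] and on spheres [GGM]. We use both below.

### New results

**Theorem 1.** *Suppose that f vanishes to order 1 off D and that $h_+\le N+1$. Then λ has a closed Reeb orbit of period at most $h_+$ that meets D.*

*For every $n\ge1$ and every finite N, this statement becomes false if $N+1$ is replaced by a larger number.*

In particular the theorem of [S] holds with the universal constant $\delta=\log2$ and no $C^1$ bound. Moreover, f may be arbitrarily negative.

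A two-sided bound also controls the homotopy class and bounds the period from below.

**Theorem 2.** *Suppose that $h_+<(N+1)h_-$. Let $\mathcal S$ be the set of periods in $[h_-,h_+]$ of closed orbits of λ freely homotopic to the fibre. Then either $\mathcal S$ has at least two elements, or $\mathcal S=\{T\}$ and $\phi^T=\mathrm{id}$.*

*If in addition f vanishes to order 1 off D, then D meets a closed orbit that is freely homotopic to the fibre and has period in $[h_-,h_+]$.*

In many cases no bound is needed.

**Theorem 3.** *Let f be any smooth function vanishing to order 2 off D. Then some closed orbit of λ meets D in each of the following cases.*

- (a) *ω vanishes on $\pi_2(Q)$.*
- (b) *$c_1(TQ)=-\kappa[\omega]$ on $\pi_2(Q)$ for some $\kappa>0$, and the minimal Chern number $\kappa N$ is at least $n-2$. The last condition is automatic if $\dim\Sigma\le7$.*
- (c) *$(\Sigma,\alpha)$ is the standard sphere or a standard lens space $S^{2n+1}/\mathbb Z_N$.*
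- (d) *D is closed.*

The substantial cases are (a) and (b). Case (c) is a short deduction from known results on capacities, and (d) is elementary once one closed orbit exists. Cases (a) and (c) include all Zoll three-manifolds, where the conclusion also follows from [CM].

For $C^0$-small f in a $C^1$-bounded set, [S] finds either two closed orbits or one short orbit. The short orbit can be excluded, and Kerman's theorem then applies.

**Proposition 4.** *Fix a metric on Σ. There is $c>0$ such that λ has at least $n+1$ geometrically distinct closed orbits whenever $(h_+/h_--1)(1+\|df\|_\infty^2)<c$.*

Finally, let $(M,g_0)$ be a Zoll Riemannian manifold of dimension $d\ge2$. Consider the Lagrangian $L=\frac12|v|_g^2-\theta(v)-V$, with Mañé critical value
$$c(L)=\inf_{u\in C^\infty(M)}\max_M\Big(\tfrac12|\theta+du|_g^2+V\Big).$$
In [S] the next conclusion is obtained for $(g,\theta,V)$ that is $C^1$-bounded and sufficiently $C^0$-close to $(g_0,0,0)$.

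**Theorem 5.** *Let $B\subset M$ be non-empty with tame boundary, and let $(g,\theta,V)=(g_0,0,0)$ off B. Let $E>\max(0,c(L))$. Then a periodic Euler–Lagrange solution of energy E meets B in each of the following cases.*

- (a) *$g=g_0$ and $V=0$. In this case the energy condition holds whenever $\|\theta\|_\infty<\sqrt{2E}$.*
- (b) *$d=2$ or $\pi_2(M)=0$. This includes all Zoll spheres.*

We do not decide whether the conclusion of Theorem 3 holds on every Zoll contact manifold. The examples showing that Theorem 1 is optimal vanish only to order 1 off D, and they have a longer orbit meeting D.

The use of holomorphic spheres to find closed characteristics goes back to Hofer–Viterbo [HV]. Stretching the fibres of a sphere bundle associated with a periodic flow is the strategy of [CT]. We stretch along the perturbed hypersurface, and control the limit by homotopy, action and index arguments.

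## 2. Holomorphic spheres

For $0<a<b$, let $(X,\Omega)$ be the symplectic cut of $([a,b]\times\Sigma,\,d(r\alpha))$ at both ends. It is an $S^2$-bundle over Q with symplectic sections $Q_-=\{r=a\}$ and $Q_+=\{r=b\}$. Its fibre class F satisfies $F\cdot Q_\pm=1$. By Stokes' theorem,
$$\Omega(A)=b\,(A\cdot Q_+)-a\,(A\cdot Q_-),\qquad A\in H_2(X).\tag{1}$$
A sphere $C\subset Q_-$ has area $a\,\omega(C)$ and satisfies $C\cdot Q_-=-\omega(C)$.

Fix an ω-compatible almost complex structure $J_Q$. Let $J_0$ be the Ω-compatible structure that equals $\pi^*J_Q$ on $\xi=\ker\alpha$ and is the round structure on the fibres. Call a compatible J *admissible* if $J=J_0$ near $Q_-\cup Q_+$. Then J-curves not contained in $Q_\pm$ intersect $Q_\pm$ positively.

The projection $X\to Q$ is $J_0$-holomorphic. Hence the genus-zero stable $J_0$-maps in class F are exactly the fibres. They are regular: the linearised operator is an extension of the trivial operator on $T_qQ$ by $\bar\partial$ on $TS^2$, and both are onto. So the Gromov–Witten invariant of F with one point constraint is 1. The invariant is independent of the compatible almost complex structure [FO, HS], which gives:

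**(GW)** For every compatible J, each point of X lies on a genus-zero stable J-map in class F.

We will sometimes assume the following condition.

**(NB)** $Q_-$ contains no non-constant holomorphic sphere of area at most $b-a$.

It holds if $b<(N+1)a$, or if $J_Q$ has no non-constant spheres.

**Lemma 6.** *Let J be admissible.*

(i) *Each $p\in(a,b)\times\Sigma$ lies on a J-sphere u of area at most $b-a$ with $u\cdot Q_+=1$ and $u\cdot Q_-\ge1$. Under (NB), u has class F.*

(ii) *Assume (NB), and let $z\in\Sigma$ and $T\in(a,b)$. There is a J-sphere $u:\mathbb C\cup\{\infty\}\to X$ in class F with*
$$u(0)\in Q_-,\qquad u(\infty)\in Q_+,\qquad u(1)\in(a,b)\times\{z\},\qquad A_u(1)=T,$$
*where $A_u(t)=\int_{|w|=t}u^*(r\alpha)$. The function $A_u$ is increasing.*

*Proof.* (i) Consider a stable map in class F. A non-constant component not contained in $Q_-$ has non-negative intersection with $Q_-$. By (1), it has positive intersection with $Q_+$. Components in $Q_-$ miss $Q_+$. Since $F\cdot Q_+=1$, exactly one non-constant component u is not contained in $Q_-$.

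If $C_j\subset Q_-$ are the other non-constant components, then $u\cdot Q_-=1+\sum\omega(C_j)\ge1$. Under (NB) there are no $C_j$. Now apply (GW).

(ii) Let $\mathcal P(J)$ be the space of J-spheres in class F with $u(0)\in Q_-$, $u(\infty)\in Q_+$ and $A_u(1)=T$. Every sphere in class F is simple and meets each of $Q_\pm$ exactly once. Thus $u(\mathbb C^*)\subset(a,b)\times\Sigma$, and
$$A_u(t)=a+\int_{|w|\le t}u^*\Omega$$
increases from a to b with positive derivative. So $\mathcal P(J)$ is a circle bundle over the space of unparametrised spheres in class F. By the proof of (i) and Gromov compactness it is compact, also over compact families of admissible J.

Every such sphere enters the region where J may be perturbed. For generic J, therefore, $\mathcal P(J)$ is a closed $(2n+1)$-manifold, and a generic path gives a compact cobordism to $\mathcal P(J_0)$ [MS, Ch. 3].

Consider the map $\mathcal P(J)\to\Sigma$ that sends u to the Σ-component of $u(1)$. It is a diffeomorphism for $J_0$. For generic J it therefore has degree 1 modulo 2 and is onto. By compactness it is onto for every admissible J. ∎

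## 3. Stretching the neck

Choose nondegenerate contact forms $\lambda_i=h_i\alpha$ converging to λ in $C^\infty$. Their periods are bounded below by a positive constant. Any sequence of closed $\lambda_i$-orbits with bounded periods has a subsequence converging smoothly to a closed orbit of λ. We pass to such subsequences without comment, and $o(1)$ refers to $i\to\infty$.

Choose cylindrical almost complex structures $J_i$ on $\mathbb R_y\times\Sigma$, meaning that they are translation invariant, compatible on ξ, and satisfy $J_i\partial_y=R_{\lambda_i}$. Choose them to converge to such a structure for λ.

**Lemma 7.** *Let $v_i=(y_i,x_i):\mathbb R\times S^1\to\mathbb R\times\Sigma$ be finite-energy $J_i$-cylinders with one positive and one negative end. Suppose that the periods $T_i^\pm$ of both ends converge to T, and that $x_i(0,0)\to z$. Then $\phi^T(z)=z$.*

*Proof.* The Hofer energies are bounded, and $\int x_i^*d\lambda_i=T_i^+-T_i^-\to0$.

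Suppose the gradients are unbounded. The rescaling argument of [H] then gives a non-constant plane with bounded gradient, finite Hofer energy and zero $d\lambda$-area. This plane is tangent to $\langle\partial_y,R_\lambda\rangle$, so it has the form $(\operatorname{Re}G,\phi^{\operatorname{Im}G}(x_0))$ with G entire. Since $G'$ is bounded, G is affine. But then the Hofer energy is infinite, a contradiction.

After translation in y, a subsequence therefore converges in $C^\infty_{\rm loc}$ to a cylinder $(y,x)$ of zero $d\lambda$-area. The loop $x(0,\cdot)$ starts at z, is tangent to $R_\lambda$, and has λ-integral T. Hence $\phi^T(z)=z$. ∎

Fix $\varepsilon>0$. For each i form X using numbers
$$a_i<e^{-\varepsilon}\min h_i,\qquad b_i>e^{\varepsilon}\max h_i,\qquad a_i\to e^{-\varepsilon}h_-,\qquad b_i\to e^{\varepsilon}h_+ .$$
In the coordinate $y=\log(r/h_i)$ we have $r\alpha=e^y\lambda_i$. Choose an admissible structure equal to $J_i$ on the collar $\{|y|\le\varepsilon\}$.

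For large R choose an increasing diffeomorphism $\varphi_R:[-R,R]\to[-\varepsilon,\varepsilon]$ with slope 1 near the endpoints, $\varphi_R(0)=0$ and $\varphi_R(\pm1)=\pm\varepsilon/2$. On the collar, replace $J_i$ by its push-forward under $\varphi_R\times\mathrm{id}$. This gives an admissible structure $J^R$ with neck $[-R,R]\times\Sigma$.

Fix i, and let $u_R$ be $J^R$-spheres from Lemma 6, with finitely many marked points. By the SFT compactness theorem [BEHWZ, Thm. 10.3], a subsequence converges as $R\to\infty$ to a connected holomorphic building of genus zero. It has:

- a top level in the completion of $\{y\ge\varepsilon\}$;
- possibly some middle levels in $\mathbb R\times\Sigma$;
- a bottom level in the completion of $\{y\le-\varepsilon\}$.

The top and bottom levels are non-empty, because $u_R$ meets $Q_+$ and $Q_-$.

**Lemma 8.** (i) *The top level has exactly one non-constant component $v_+$. It meets $Q_+$ once, with multiplicity one. Its ends $\gamma_1,\dots,\gamma_s$ satisfy $s\ge1$ and $\sum T(\gamma_j)\le h_++o(1)$.*

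(ii) *Every other component with punctures has exactly one positive puncture. In a middle level, the period of the positive end is at least the sum of the periods of the negative ends.*

(iii) *Under (NB), every non-constant component has punctures. Exactly one of them, $v_-$, meets $Q_-$, and its end has period at least $h_--o(1)$. Each maximal tree of constant components is attached to the rest by a single node.*

*Proof.* Let v be a non-constant top component with ends $\gamma_j$. Integrate over v the form equal to Ω on $\{y\ge\varepsilon\}$ and to $e^\varepsilon d\lambda_i$ on the cylindrical end. Stokes' theorem gives
$$0\le b_i\,(v\cdot Q_+)-e^{\varepsilon}\sum T(\gamma_j),\tag{2}$$
with strict inequality if v has no punctures. So $v\cdot Q_+\ge1$. The total intersection number with $Q_+$ is 1, so v is unique. It has punctures because the building is connected, and hence it is not contained in $Q_+$. This proves (i).

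A non-constant middle component has a positive puncture by the maximum principle. The period inequality follows from Stokes' theorem. Following positive punctures upwards joins every component with punctures to $v_+$. The dual graph is a tree. So no component has two positive punctures, and no two components with punctures are joined by a chain of nodes. This proves (ii).

For a non-constant bottom component, the analogue of (2) is
$$0\le e^{-\varepsilon}\sum T(\gamma_j)-a_i\,(v\cdot Q_-),\tag{3}$$
again strict if there are no punctures. A non-constant component without punctures therefore lies in $Q_-$, which (NB) excludes. Under (NB) the total intersection number with $Q_-$ is 1. Now (iii) follows from positivity of intersections, (3) and the tree property. ∎

In particular, all orbits in the building have period at most $h_++o(1)$. Thus **λ always has a closed orbit of period at most $h_+$.** Under (NB), we call the path from $v_+$ to $v_-$ in the dual tree the *spine*.

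Given $z_i\in\Sigma$, we may apply Lemma 6(i) at $p=(h_i(z_i),z_i)$ and mark a preimage of p. This point lies in the centre of the neck. So in the limit some non-constant middle component meets $\mathbb R\times\{z_i\}$. We call such a limit a *building through $z_i$*.

## 4. Proof of Theorem 1

We first prove a rigidity statement.

**Proposition 9.** *Let $h_+<(N+1)T$. Suppose that every simple closed orbit of λ of period at most $h_+$ has period T and is freely homotopic to the fibre. Then $T\le h_+$ and $\phi^T=\mathrm{id}$. If $h_+<2T$, the homotopy assumption can be omitted.*

*Proof.* We have $T\le h_+$ because an orbit of period at most $h_+$ exists. Fix $z\in\Sigma$, and for each i take a building through z.

By Lemma 8(i), we may assume that s is independent of i and that $\gamma_j$ converges to the $k_j$-fold cover of a simple orbit of period T. Moreover
$$\sum k_j\le h_+/T<N+1 .$$

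Remove from $v_+$ its intersection point with $Q_+$, and project to Σ. This gives a sphere with $s+1$ holes joining a fibre to $\gamma_1,\dots,\gamma_s$. The class of the fibre is central in $\pi_1(\Sigma)$. Hence $\sum k_j\equiv1\pmod N$, with equality if $N=\infty$. It follows that $s=1$ and $k_1=1$. If $h_+<2T$, this already follows from $\sum k_j\le h_+/T$.

By Lemma 8(ii), every orbit of the building now has period at most $T+o(1)$. By hypothesis, each has period at least $T-o(1)$. So for large i every middle component has at most one negative end, and the components with punctures form a chain. This chain reaches the bottom level.

All non-constant middle components are therefore cylinders whose ends have period $T+o(1)$. One of them meets $\mathbb R\times\{z\}$, and Lemma 7 gives $\phi^T(z)=z$. ∎

**Existence of the orbit.** Suppose that no closed orbit of period at most $h_+$ meets D. Then all these orbits are iterated fibres contained in $\{h=1\}$. If $h_+<N+1$, Proposition 9 with $T=1$ shows that every point lies on such an orbit. This contradicts $D\ne\varnothing$.

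Now let $h_+=N+1\ge2$. Choose a smooth $\chi:\Sigma\to[0,1]$ equal to 1 on $\{h\le4/3\}$ and to 0 on $\{h\ge5/3\}$. Put $\lambda_\delta=(1+\delta\chi)\lambda$. For small $\delta>0$, the maximum of $\lambda_\delta/\alpha$ is still $h_+$.

By Arzelà–Ascoli, for small δ all closed $\lambda_\delta$-orbits of period at most $h_+$ lie in $\{h<4/3\}$. There $\lambda_\delta=(1+\delta)\lambda$, so these orbits are iterated fibres of minimal period $1+\delta$. Proposition 9 applies to $\lambda_\delta$ with $T=1+\delta$, and shows that these orbits cover Σ. This is impossible, since $h_+\ge2$.

**Optimality.** Write $z=(z',w)\in\mathbb C^n\times\mathbb C$, let $\mathbb Z_N$ act by scalar multiplication, and put
$$H_c=\frac\pi N\Big(|z'|^2+\frac{|w|^2}c\Big).$$
The standard Liouville form makes $\Sigma=\{H_1=1\}/\mathbb Z_N$ Zoll of period 1, and the fibre has order N. If H is positive, 2-homogeneous and $\mathbb Z_N$-invariant, then $\{H=1\}/\mathbb Z_N$ corresponds to the form $h\alpha$ with $h=H_1/H$.

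Let $c>N+1$ be irrational. The simple closed orbits of $H_c$ are the fibres in $\{w=0\}$, of period 1, and one orbit in the axis $Z=\{z'=0\}$, of period c.

On $\mathbb C^{n+1}\setminus\{0\}$ consider
$$G=\beta\big(|z'|^2/|z|^2\big)\,\operatorname{Re}\big(z_1\bar w^{\,N+1}\big)/|w|^N,$$
where $\beta=1$ near 0 and $\beta=0$ near 1. This function is smooth and 2-homogeneous. It is invariant under $\mathbb Z_N$ and under the flow of $H_{N+1}$. Along Z, its Hamiltonian vector field has a nowhere vanishing $z_1$-component.

Let ψ be the flow of G for a small positive time. Then ψ preserves the Liouville form and $H_{N+1}$, is the identity near $\{w=0\}$, and satisfies $\psi^{-1}(Z)\cap Z=\varnothing$. For $H=H_c\circ\psi$ we obtain
$$h=\frac{H_1}{H_{N+1}}\cdot\Big(\frac{H_{N+1}}{H_c}\circ\psi\Big).$$
The first factor attains its maximum $N+1$ only on Z. The second attains its maximum $c/(N+1)$ only on $\psi^{-1}(Z)$. Hence $h_+<c$.

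The Reeb flow of $h\alpha$ is conjugate by ψ to that of $H_c$. So all its closed orbits of period at most $h_+$ lie in $\{w=0\}$. Near this set $h=H_1/H_c=1+O(|w|^2)$. Thus f vanishes to order 1 off $D=\{w\ne0\}$, and the conclusion of the theorem fails. Finally, c can be taken arbitrarily close to $N+1$. ∎

## 5. Proofs of Theorem 2 and Proposition 4

*Proof of Theorem 2.* Suppose that $\mathcal S\subset\{T\}$ for some $T\in[h_-,h_+]$. We show that $T\in\mathcal S$ and $\phi^T=\mathrm{id}$. Short orbits are now possible, so a point constraint alone could end up off the spine. The normalisation in Lemma 6(ii) prevents this.

Choose ε with $e^{2\varepsilon}h_+<(N+1)h_-$, so that (NB) holds for large i. Fix $z\in\Sigma$. Take $u_R$ from Lemma 6(ii), with marked points $0,1,\infty$, and pass to the limit building.

Each orbit on the spine is a limit of circles separating 0 from ∞ in the domain of $u_R$. It is therefore freely homotopic to the fibre. By Lemma 8 its period lies in $[h_--o(1),\,h_++o(1)]$. Hence $T\in\mathcal S$, and all these periods are $T+o(1)$. Periods are bounded away from zero, so for large i the middle components on the spine have no further negative ends. They are cylinders.

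Let v be the unique component of the limit at which the paths between the three marked points meet. Give the three corresponding special points of v the coordinates $0,1,\infty$. Then $u_R\to v$ in $C^\infty_{\rm loc}$ away from finitely many points, up to translation in the neck if v is in a middle level.

*The component v is not constant.* Otherwise, by Lemma 8(iii), its tree of constant components contains two of the marked points. These are 1 and one of $0,\infty$, since 0 and ∞ lie in different levels. Then the area of $u_R$ on $\{|w|\le1\}$ or on $\{|w|\ge1\}$ tends to zero. But these areas equal $T-a_i$ and $b_i-T$. So v is non-constant, and it lies on the spine.

*The component v is not $v_+$ or $v_-$.* Suppose $v=v_+$. Then 0 is a puncture asymptotic to a spine orbit γ. Fix a small $t<1$. For large R, the loop $u_R|_{|w|=t}$ lies in the part $[1,R]\times\Sigma$ of the neck, and its projection to Σ is $C^1$-close to γ. On this part $r\alpha=e^{\varphi_R}\lambda_i$ with $\varphi_R\ge\varepsilon/2$. Therefore
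$$T=A_{u_R}(1)\ge A_{u_R}(t)\ge e^{\varepsilon/4}\,T(\gamma),$$
which is false for large i. If $v=v_-$, the same argument with large t gives $T\le e^{-\varepsilon/4}T(\gamma)$, which is also false.

Thus v is a middle cylinder on the spine, and $v(1)\in\mathbb R\times\{z\}$. Lemma 7 gives $\phi^T(z)=z$. This proves the dichotomy.

For the last assertion, suppose that all orbits contributing to $\mathcal S$ avoid D. They are then k-fold fibres in $\{h=1\}$ with $k\equiv1\pmod N$. Since $\mathcal S\neq\varnothing$, we have $h_-\le1$, and so $k\le h_+<N+1$. Hence $\mathcal S=\{1\}$ and $\phi^1=\mathrm{id}$. The 1-periodic orbits form a connected family, so all of them are homotopic to the fibre. One of them meets D, a contradiction. ∎

*Proof of Proposition 4.* Kerman [K] proves that λ has $n+1$ geometrically distinct closed orbits if $h_+<2h_-$ and no closed orbit has period at most $h_+-h_-$. We exclude such short orbits by an a priori estimate, in the spirit of [BLMR].

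There is $C_1$ such that $|\int_\gamma\alpha|\le C_1\operatorname{length}(\gamma)^2$ for all loops γ. For short loops, apply Stokes' theorem to a cone in a chart. For the other loops, use that α is bounded.

We have $R_\lambda=h^{-1}(R_\alpha+Y)$, where $Y\in\xi$ depends linearly on $df$. So a closed orbit γ with $\sigma=\int_\gamma\alpha>0$ satisfies
$$\operatorname{length}(\gamma)^2\le C_2\,\sigma^2\big(1+\|df\|_\infty^2\big).$$
Combining the two estimates gives
$$T(\gamma)\ge h_-\sigma\ge\frac{h_-}{C_1C_2(1+\|df\|_\infty^2)} .$$
Take $c=\min\{1,(C_1C_2)^{-1}\}$. ∎

## 6. Proof of Theorem 3

Case (a) is Theorem 1 with $N=\infty$. In the other cases, suppose that no closed orbit meets D. Then all closed orbits of λ are iterated fibres, and along them the linearised flow is that of α.

For large i, a closed $\lambda_i$-orbit γ of bounded period is close to a $k(\gamma)$-fold fibre. Trivialise $\xi\cong\pi^*TQ$ along γ using a small ball in Q. The linearised flow is then uniformly close to the identity. It is homotopic, with fixed endpoints, to a path $t\mapsto\exp(tJ_{\rm st}S)$ with S small and symmetric. Its Conley–Zehnder index $\mu(\gamma)$ is half the signature of S. Consequently, for orbits of bounded period and large i,
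$$|\mu(\gamma)|\le n,\qquad \mu(\gamma)=\mu(\gamma')\ \text{ if }\gamma\text{ covers }\gamma'.\tag{4}$$

### Case (b)

Simple spheres in Q have expected dimension at most $2n-6-2\kappa N<0$. So a generic $J_Q$ has no non-constant spheres, and (NB) holds.

We use the following standard facts [D], [W, Lectures 6–8]. Every non-constant finite-energy curve covers a simple one. For generic $J_i$, and a generic admissible extension outside the collar, all simple middle curves and all simple bottom curves disjoint from $Q_-$ are regular. In particular they have non-negative index. We make such generic choices.

Put $\nu=\mu+n-2$, so that $-2\le\nu\le2n-2$. Consider a genus-zero curve of either kind, with one positive end $\gamma^+$ and negative ends $\gamma^-_j$, all of bounded period. Project it to Q and cap off the ends in small balls. This gives a spherical class A. The Fredholm index formula and Stokes' theorem give
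$$\operatorname{ind}=\nu(\gamma^+)-\sum_j\nu(\gamma_j^-)+2c_1(A),\qquad \omega(A)=k(\gamma^+)-\sum_jk(\gamma_j^-).\tag{5}$$
For large i, the period inequality shows that the integer $\omega(A)$ is non-negative. Thus $c_1(A)\le0$. If there are no negative ends, then $\omega(A)\ge1$ and $c_1(A)\le-1$.

Fix $z\in D$. Apart from orbit cylinders, the simple genus-zero curves of index m in $\mathbb R\times\Sigma$ with one marked point form, modulo translation, countably many manifolds of dimension $m+1$. For $m<2n$ their images in Σ have measure zero. Choose $z_i\to z$ outside these images and outside the closed orbits of $\lambda_i$. Take a building through $z_i$.

*Claim: every orbit γ of the building that is not on the spine has $\nu(\gamma)\ge2$.*

We argue by induction from the bottom. The component below γ is either a bottom plane disjoint from $Q_-$, or a middle component all of whose negative ends are off the spine. Pass to its underlying simple curve. By (4) and the induction hypothesis, every negative end of this curve has $\nu\ge2$. Its index is non-negative, so (4) and (5) give
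$$\nu(\gamma)\ge\sum_j\nu(\gamma_j^-)-2c_1(A).$$
The right-hand side is at least 2, whether or not there are negative ends. This proves the claim.

Now take a non-constant middle component meeting $\mathbb R\times\{z_i\}$, and let v be its underlying simple curve. By the choice of $z_i$, $\operatorname{ind}v\ge2n$. Since $\nu(\gamma^+)\le2n-2$, formula (5) gives
$$\sum_j\nu(\gamma_j^-)-2c_1(A)\le-2 .$$
By the claim and (4), all negative ends of v except at most one have $\nu\ge2$. The exceptional end has $\nu\ge-2$, and $c_1(A)\le0$. So v has exactly one negative end, and $c_1(A)=0$.

Hence $\omega(A)=0$, and v is a cylinder whose two periods converge to the same integer k. By Lemma 7, $\phi^k(z)=z$. This is a closed orbit through D, a contradiction.

### Case (c)

By lifting, we may assume that Σ is the sphere. Then λ is the boundary form of a star-shaped domain $W\subset\mathbb C^{n+1}$. We use three results.

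- The capacities $c_k$ of [GH, Thm. 1.1] are monotone and homogeneous, hence continuous. For a nondegenerate boundary, $c_k$ is the period of an orbit of Conley–Zehnder index $n+2k$.
- They equal the Ekeland–Hofer capacities [GR].
- If the action spectrum is discrete and $n+1$ consecutive Ekeland–Hofer capacities coincide, then all Reeb orbits are closed [GGM, Thm. 1.5].

In the disc trivialisation, (4) shows that a $\lambda_i$-orbit near a j-fold fibre has index at least $2(n+1)j-n$. For $j\ge2$ this exceeds $n+2k$ for all $k\le n+1$. Hence $c_1(W)=\dots=c_{n+1}(W)=1$. The spectrum of λ consists of integers, so all orbits are closed. This is a contradiction.

### Case (d)

By Section 3 a closed orbit exists. It is a fibre avoiding D, so the non-empty closed set $\pi(D)$ is not all of Q. Let q be a boundary point of $\pi(D)$. The fibre over q is a limit of fibres disjoint from D, so it is a closed orbit of λ. It meets D, a contradiction. ∎

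## 7. Proof of Theorem 5

Choose u such that $\theta'=\theta+du$ satisfies $\frac12|\theta'|_g^2+V<E$. Replacing θ by θ′ does not change the equations of motion. The hypersurface
$$S=\{\tfrac12|p+\theta'|_g^2+V=E\}\subset T^*M$$
is fibrewise strictly convex and encloses the zero section. Its Reeb flow is the geodesic flow of the Finsler metric
$$\mathsf F(v)=\sqrt{2(E-V)}\,|v|_g-\theta'(v).$$
The geodesics of $\mathsf F$ are the reparametrised solutions of energy E.

Suppose that no closed geodesic of $\mathsf F$ meets B. Off B, the metric $\mathsf F$ agrees to all orders with $\sqrt{2E}\,|v|_{g_0}-du(v)$. So every closed $\mathsf F$-geodesic is a k-fold $g_0$-geodesic with the same Morse index. Its length is $k\tau$, where $\tau=\sqrt{2E}\,\ell$ and ℓ is the length of the prime $g_0$-geodesics.

**(a)** Here $|\theta'|<\sqrt{2E}$, so $S\subset\{|p|<2\sqrt{2E}\}$. Thus S is a radial graph with $h_+<2$ over the Zoll hypersurface $\{|p|=\sqrt{2E}\}$, whose period is τ. After normalising τ to 1, Proposition 9 shows that all orbits on S are closed. This is a contradiction.

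**(b)** If $d=2$, the closed orbits on the three-manifold S have a common period. By [CM] all orbits are then closed, a contradiction.

Let $d\ge3$ and $\pi_2(M)=0$. We use a Lusternik–Schnirelmann argument of the kind in [MSu]. By the Bott–Samelson theorem [B, Ch. 7], $\pi_1(M)$ is finite, and the rational cohomology ring of the universal cover has one generator. The universal cover is again Zoll, and we replace M by it. Then $\chi(M)\neq\pm1$. We use cohomology with coefficients in $\mathbb F_p$, for a prime p dividing $\chi(M)$.

Let Λ be the free loop space, let $\mathrm{ev}:\Lambda\to M$ be evaluation at 0, and let o generate $H^d(M)$.

The $g_0$-energy is Morse–Bott. The k-fold geodesics form a copy of the simply connected unit tangent bundle $SM$. By Bott's iteration formula, its index is
$$\iota_k=k\iota+(k-1)(d-1),\qquad \iota=\iota_1 .$$
Since $\iota_2\ge\iota+2$, the Thom class of the negative bundle of the first critical manifold extends to a non-zero class $\vartheta\in H^\iota(\Lambda,M)$. The pair $(\Lambda,M)$ is 1-connected, so $\iota\ge2$. Therefore $\iota+d<\iota_2$.

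Since p divides $\chi(M)$, the Gysin sequence shows that the pull-back of o to $SM$ is non-zero. By the Thom isomorphism,
$$\zeta=\vartheta\smile\mathrm{ev}^*o\ne0\quad\text{in }H^{\iota+d}(\Lambda,M).$$

Now let $\Lambda^t=\{\gamma:\int_0^1\mathsf F(\dot\gamma)^2<t^2\tau^2\}$. All critical points of the $\mathsf F$-energy outside $\Lambda^{3/2}$ have index at least $\iota_2$. By broken-geodesic approximation and a Morse perturbation [Mi, §§16, 22], $H^j(\Lambda,\Lambda^{3/2})=0$ for $j<\iota_2$. So ζ restricts to a non-zero class on $(\Lambda^{3/2},M)$.

Fix $q\in B$. The open set $U=\{\gamma\in\Lambda^{3/2}:\gamma(0)\ne q\}$ contains every closed geodesic of length τ. The energy satisfies the Palais–Smale condition, so its gradient flow deforms $\Lambda^{3/2}$ into $U\cup\Lambda^1$, fixing M.

There are no closed geodesics shorter than τ. So $M\hookrightarrow\Lambda^1$ is a weak homotopy equivalence, and ϑ lifts to a class relative to $\Lambda^1$. The class $\mathrm{ev}^*o$ vanishes on U, so it lifts to a class relative to U. Their product ζ therefore vanishes on $(U\cup\Lambda^1,M)$, and hence on $(\Lambda^{3/2},M)$. This contradiction completes the proof. ∎
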